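# Weak spatial mixing and finitary codings with exponential tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spinka proved that a Markov random field on $\mathbb Z^d$ with exponential weak spatial mixing is a finitary factor of an i.i.d. process with power-law tails, and that exponential strong spatial mixing gives exponential tails. We show that weak spatial mixing already gives exponential tails, in every dimension and without monotonicity. This holds for all fields without hard constraints, and more generally for Gibbs fields with the finite extension property. A mixing rate $o(r^{1-d})$ suffices, and the i.i.d. source can be finite-valued. We obtain the same conclusion for every field with exponential strong spatial mixing. For arbitrary hard constraints, we show that the optimal tail exponent under exponential weak spatial mixing is exactly $1$.

## 1. Introduction

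Throughout, $d\ge2$, $S$ is finite, and $X$ is a translation-invariant $S$-valued Markov random field on $\mathbb Z^d$ with law $\mu$. Distances are graph distances and $B(v,r)$ is the closed ball. We write $A^{+r}=\{v:\operatorname{dist}(v,A)\le r\}$ and $\partial A=A^{+1}\setminus A$.

A pattern on a finite set is *feasible* if it has positive probability. If all patterns are feasible, $X$ has *no hard constraints*. For finite $V$ and feasible $\tau$ on $\partial V$, let $P_V^\tau$ be the law of $X_V$ given $X_{\partial V}=\tau$, and let $P^\tau_{V,U}$ be its marginal on $U\subset V$.

Let $\rho$ be non-increasing and tend to $0$. The field has *weak spatial mixing* (WSM) with rate $\rho$ if
$$\|P^\tau_{V,U}-P^{\tau'}_{V,U}\|_{TV}\le |U|\,\rho(\operatorname{dist}(U,\partial V))$$
for all finite $U\subset V$ and feasible $\tau,\tau'$. It has *strong spatial mixing* (SSM) if this holds with $\partial V$ replaced by the set $\Sigma_{\tau,\tau'}$ where $\tau$ and $\tau'$ differ. Either property is *exponential* if $\rho(r)\le Ce^{-cr}$.

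A *coding* of $X$ from an i.i.d. process $Y$, the source, is a measurable translation-equivariant map $\varphi$ with $\varphi(Y)\sim\mu$. Its *radius* $R$ is the least $r$ such that $Y_{B(0,r)}$ determines $\varphi(Y)_0$. The coding is *finitary* if $R<\infty$ almost surely. It has *exponential tails* if $\mathbb P(R>r)\le Ce^{-cr}$.

### Previous results

Spinka [S1, Theorem 1.1 and Remark 1] proved the following.

* **(a)** Exponential WSM gives a coding with $\mathbb P(R>r)\le Cr^{-c}$ for some $c>0$.
* **(b)** Exponential SSM gives exponential tails from an infinite-valued source, and stretched-exponential tails from a finite-valued source.

He asked whether (a) can be improved to $\mathbb ER<\infty$ (his Problem 1). He also asked whether (b) holds with exponential tails and a finite-valued source at once (his Problem 4).

To my knowledge, (a) and (b) are still the best general tail bounds. Recent work on concentration and limit theorems uses (b) as an input [CGT, BKP]. Exponential tails have been derived from exponential WSM for monotone and anti-monotone systems [BS, HSp, S1]. They are also known for $d=2$ without hard constraints, where WSM implies SSM for squares [MOS, S1].

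Meyerovitch and Spinka [MS] showed that the source of a finitary coding of $X$ can always be made finite-valued, but their theorem gives no tail bound. From a finite-valued source, the best bound I know even for the subcritical Ising model is stretched-exponential [S2].

In a related direction, Yin and Khemani [YK] obtain quasi-local preparation and a spectral gap from a condition of WSM type. They assume it along an entire path of Gibbs states starting at a product state.

### New results

*Nearest-neighbour weights* are a translation-invariant family of functions $\psi_{uv}:S^2\to[0,\infty)$, for $u\sim v$, with $\psi_{uv}(a,b)=\psi_{vu}(b,a)$. A pattern on $A$ is *admissible* if every edge inside $A$ has positive weight. For an integer $g\ge0$, consider the following condition.

**(E$_g$)** The field $X$ is Gibbs for some nearest-neighbour weights: it is almost surely admissible, and $P^\tau_V$ is proportional to the product of the weights of the edges meeting $V$. Moreover, for every finite $A$, the restriction to $A$ of any admissible pattern on $A^{+g}$ extends to an admissible configuration on $\mathbb Z^d$.

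The second part is the finite extension property of [BMP]. **Every field without hard constraints satisfies (E$_0$)**, by the Hammersley–Clifford theorem [G, Chapter 2]. So does every nearest-neighbour Gibbs field with a safe symbol.

**Theorem 1.** *There is $\varepsilon_d>0$, depending only on $d$, such that each of the following hypotheses implies that $X$ has a coding with exponential tails from a finite-valued i.i.d. process.*

* **(W)** *$X$ satisfies (E$_g$) and WSM, with $w^{d-1}\rho(w)\le\varepsilon_d$ for at least one integer $w\ge\max(g,1)$.*
* **(S)** *$X$ satisfies exponential SSM.*

Thus, without hard constraints, a weaker hypothesis than that of (a) gives a stronger conclusion than that of (b). Case (S) answers Problem 4 positively.

Case (W) also settles an example left open in [S1, §1.1.7]. There $S=\{0,1,2,3\}$, the adjacent pairs $\{0,2\},\{1,3\},\{2,2\}$ are forbidden, and the symbol $0$ has large activity. This field has exponential WSM but not SSM [BP]. It satisfies (E$_1$): change each $2$ on $\partial A$ to $0$, and put $0$ outside $A^{+1}$.

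For arbitrary hard constraints the answer is different.

**Theorem 2.**

1. *If $X$ satisfies WSM with $\rho(r)=O(r^{-a})$ for some $a>d-1$, then it has a coding with*
$$\mathbb P(R>r)\le r^{-1}e^{C\sqrt{\log r}}\qquad(r\ge2).$$
2. *For every $d\ge2$ there is a field $X$ satisfying WSM with $\rho(r)=0$ for $r\ge3$, such that every coding of $X$ from any i.i.d. process has*
$$\mathbb P(R>r)\ge \frac1{2880\,r}\qquad(r=1,2,\dots).$$

So exponential WSM guarantees a coding with $\mathbb ER^s<\infty$ exactly when $s<1$. This answers Problem 1 negatively, and shows that (E$_g$) cannot be dropped from (W).

### Method

Without SSM, a fixed boundary can transmit information along itself, which obstructs the usual block-by-block sampling. We instead take independent samples on overlapping balls, regarded as disjoint *sheets*. We cut pairs of sheets along slits and reglue them crosswise, until the resulting graph contains a copy of $\mathbb Z^d$. Each slit lies deep inside two intact pieces of lattice, so WSM shows that each regluing costs a nearly constant factor. As a result, $\mu$ is exactly a local image of a weakly interacting field (§4). Such fields can be coded from a finite-valued source (§3).

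The regluing was suggested by cut-and-paste arguments in topological field theory [SP]. The correction factors resemble the Bayes filter of [FGY].

## 2. A ratio estimate

The following is a variant of Alexander's ratio mixing theorem [A]; see also [S1, §4.2].

**Lemma 3.** *Let $U\subset V$ be finite, let $\tau,\tau'$ be feasible on $\partial V$, and let $w\ge1$ be an integer. Assume either WSM and $\operatorname{dist}(U,\partial V)\ge3w$, or SSM and $\operatorname{dist}(U,\Sigma_{\tau,\tau'})\ge3w$. Then for all $a\in S^U$,*
$$P^\tau_{V,U}(a)\ge\Big(1-\frac{2|V|\rho(w)}{w}\Big)P^{\tau'}_{V,U}(a).$$

*Proof.* Write $P=P_V^\tau$ and $P'=P_V^{\tau'}$, and assume $P'(X_U=a)>0$. Choose an integer $k\in[w,2w)$ such that $T=\{v\in V:\operatorname{dist}(v,U)=k\}$ has $|T|\le|V|/w$.

The boundary of $\{v\in V:\operatorname{dist}(v,U)<k\}$ lies in $T\cup(\partial V\setminus\Sigma_{\tau,\tau'})$. Hence the law of $X_U$ given $X_T=y$ is the same under $P$ and $P'$ whenever both are defined. With $f(y)=\min\{1,P(X_T=y)/P'(X_T=y)\}$, this gives
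$$P(X_U=a)\ge P'(X_U=a)\,E'[f(X_T)\mid X_U=a].$$
Mixing in $V$ gives $E'f(X_T)\ge1-|T|\rho(w)$. Mixing in $V\setminus U$ shows that the laws of $X_T$ under $P'$, given different values of $X_U$, are within $|T|\rho(w)$ of each other. So the conditional expectation is at least $1-2|T|\rho(w)$. ∎

## 3. Coding from a finite-valued source

Our codings are translation-equivariant procedures that inspect sites of the source. If a procedure does not halt, it outputs a default value.

Put $q=17^d$ and let $L\ge1$ be an integer. A *net* is a set $N\subset\mathbb Z^d$ with a colouring $c:N\to\{1,\dots,q\}$ such that:

* every site is within distance $L$ of $N$;
* distinct points of $N$ are more than $L$ apart;
* distinct points of the same colour are more than $8L$ apart.

Comparing volumes of $\ell^1$-balls in $\mathbb R^d$ gives, for any set with the second property,
$$|N\cap B(v,tL)|\le(2t+1)^d.\tag{1}$$
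We order $N$ by colour, breaking ties lexicographically, and write $\prec$ for this order.

**Lemma 4.** *Let $p\in(0,1)$. A finite-valued i.i.d. process can produce, with exponential tails, a random net together with an independent i.i.d. field $(\Gamma_v)$ satisfying $\mathbb P(\Gamma_v=n)=p(1-p)^n$ for $n\ge0$.*

*Proof.* For the net (compare [HSW]), give the sites independent uniform labels in $\{1,\dots,M\}$, where $M=4|B(0,8L)|$. Order the sites by label, breaking ties lexicographically. A site joins $N$ if no earlier point of $N$ is within distance $L$. It then takes the least colour not used by an earlier point of $N$ within distance $8L$. Such a colour exists by (1).

This recursion follows chains of distinct sites with non-increasing labels and steps of length at most $8L$. There are at most $2^{n+M}$ non-increasing label sequences of length $n$. So a chain of $n$ sites starts at the origin with probability at most $(M/4)^n2^{n+M}M^{-n}=2^{M-n}$. Thus the recursion halts, with exponential tails.

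For $\Gamma$, place $M'\ge2/p$ further independent coins at each site, each showing heads with probability $p$. Scan each line parallel to $e_1$ from left to right, starting anywhere with an empty stack. On reaching a site, push it on the stack and go through its coins. Give each coin to the site on top of the stack, if there is one, and pop that site if the coin shows heads. Let $\Gamma_v$ be the number of tails given to $v$.

The value $\Gamma_v$ is the same for all starting points at or to the left of $v$. The recipient of each coin is determined by earlier coins. Hence the scan has the same law as one in which each site draws from its own independent sequence of coins, and the $\Gamma_v$ are i.i.d. with the stated law. Finally, $v$ has been popped once the sites $v,\dots,v+(n-1)e_1$ have supplied $n$ heads. Since $M'p\ge2$, this fails with probability exponentially small in $n$. ∎

A *rule* is a deterministic procedure that commutes with translations and is the same for all nets.

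**Proposition 5.** *For each integer $b\ge1$ there is $\delta=\delta(d,b)\in(0,1)$ with the following property. Let $L\ge1$, let $D=bL$, and let $\mathcal A$ be a finite set. Suppose that for each net $N$ there is a random element $\xi$ of $\mathcal A^N$, and that the following hold.*

1. *A rule $\Phi$ of bounded range satisfies $\Phi(N,\xi)\sim\mu$ for every $N$.*
2. *For each $\ell\ge0$, a rule computes numbers $m_{i,\ell}(a)$, for $i\in N$ and $a\in\mathcal A$, such that almost surely*
$$m_{i,\ell}(a)\le\pi_i(a):=\mathbb P(\xi_i=a\mid \xi_j,\ j\prec i),\qquad\sum_a m_{i,\ell}(a)\ge1-\delta^{\ell+1}.$$
*This rule reads only the net in $B(i,(\ell+1)D)$ and the $\xi_j$ with $j\prec i$ in that ball. For $\ell=0$, it reads $\xi_j$ only if $c(j)<c(i)$.*

*Then $X$ has a coding with exponential tails from a finite-valued i.i.d. process.*

*Proof.* **Step 1: a decomposition with geometric weights.** We use a decomposition in the style of Kalikow [K]. Put $p=1/(2|\mathcal A|)$ and $\gamma_n=p(1-p)^n$. Let $\ell(n)$ be the least $\ell\ge0$ with $\delta^{\ell+1}\le(1-p)^n/2$.

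Fix a net and an ordering of $\mathcal A$. For $n=0,1,\dots$, let $F_{i,n}$ be the first $a\in\mathcal A$ that maximises
$$m_{i,\ell(n)}(a)-\sum_{k<n}\gamma_k\mathbf 1\{F_{i,k}=a\}.$$
These numbers sum to at least $(1-p)^n/2$, so the maximum is at least $\gamma_n$. By induction, $\sum_{k\le n}\gamma_k\mathbf 1\{F_{i,k}=a\}\le\pi_i(a)$ for all $n$ and $a$. Since $\sum_n\gamma_n=1$, we obtain
$$\pi_i(a)=\sum_{n\ge0}\gamma_n\mathbf 1\{F_{i,n}=a\}.$$

Given $\xi$, sample variables $\Gamma_i$, $i\in N$, independently with
$$\mathbb P(\Gamma_i=n\mid\xi)=\gamma_n\mathbf 1\{F_{i,n}=\xi_i\}/\pi_i(\xi_i).$$
The conditional law of $(\Gamma_j)_{j\prec i}$ depends only on $(\xi_j)_{j\prec i}$. Hence $\xi_i$ still has law $\pi_i$ given $(\xi_j,\Gamma_j)_{j\prec i}$, and
$$\mathbb P\big(\Gamma_i=n\mid(\xi_j,\Gamma_j)_{j\prec i}\big)=\gamma_n.$$
So the $\Gamma_i$ are i.i.d. geometric, and almost surely
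$$\xi_i=F_{i,\Gamma_i}\quad\text{for all }i\in N.\tag{2}$$

**Step 2: the recursion (2) halts quickly.** The variables $\ell_i=\ell(\Gamma_i)$ are i.i.d., and $\mathbb P(\ell_i\ge\ell)\le2\delta^\ell$ for $\ell\ge1$. Draw an arrow $i\to j$ if the rule of level $\ell_i$ at $i$ is allowed to read $\xi_j$. Since $\ell(n)$ is non-decreasing, these are the only values of $\xi$ needed to evaluate $F_{i,\Gamma_i}$.

A directed path $i_0\to\dots\to i_n$ has distinct points. Define its *length* as $\sum_{k=0}^n(\ell_{i_k}+1)$. An arrow leaving a point of level $0$ lowers the colour, so at least $\lfloor n/q\rfloor$ points of the path have positive level. By (1), a point of level $\ell$ has at most $(3b(\ell+1))^d$ possible successors. Put
$$\alpha=(3b)^de,\qquad\beta=\sum_{\ell\ge1}2\delta^\ell(3b(\ell+1))^de^{\ell+1},$$
and choose $\delta$ so that $\beta\le(4\alpha)^{-q}$. Summing over the positions of the positive levels, their values, and the points of the path gives
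$$\mathbb E\sum_{\text{paths from }i}e^{\text{length}}\le\sum_{n\ge0}(2\alpha)^{n+1}\beta^{\lfloor n/q\rfloor}=:C_0<\infty.$$
So with probability at least $1-C_0e^{-t}$, all paths from $i$ have length at most $t$. In that case (2) computes $\xi_i$ from the net and $\Gamma$ in $B(i,tD)$.

**Step 3: the coding.** Generate $N$ and $\Gamma$ by Lemma 4, solve (2) recursively, and apply $\Phi$. By Steps 1 and 2, the output has law $\mu$ given $N$. Except with probability exponentially small in $t$, the computation at the origin uses $N$ and $\Gamma$ only within distance $O(t)$. Lemma 4 and a union bound over these $O(t^d)$ sites give exponential tails. ∎

### Proof of Theorem 1 under (S)

Take $b=3$ and let $L$ be a large multiple of $3$. Given a net, assign each site to its nearest net point, breaking ties lexicographically. This gives cells $T_i\subset B(i,L)$. Let $\xi_i$ record $X_{T_i}$, as an element of $(S\cup\{*\})^{B(0,L)}$. Condition 1 of Proposition 5 is clear.

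For condition 2, put $W=B(i,(\ell+2)L)$ and $V=W\setminus\bigcup_{j\prec i}T_j$. Let $m_{i,\ell}(a)$ be the minimum of $P_V^\tau(\xi_i=a)$ over all feasible $\tau$ that agree with $X$ on $\partial V\cap W$. This reads only the net and earlier $\xi_j$ in $B(i,(\ell+3)L)$. For $\ell=0$, these $j$ have smaller colour than $i$.

The Markov property gives $m_{i,\ell}\le\pi_i$. The boundary conditions in the minimum differ only at distance more than $(\ell+1)L$ from $T_i$. Lemma 3 with $w=(\ell+1)L/3$ gives
$$1-\sum_am_{i,\ell}(a)\le 2|W|\rho(w)/w\le Ce^{-c(\ell+1)L},$$
with $C,c>0$ independent of $\ell$ and $L$. For large $L$ this is at most $\delta^{\ell+1}$ for all $\ell$. ∎

## 4. Proof of Theorem 1 under (W)

Under (E$_g$), a finite pattern is feasible if and only if it extends to an admissible configuration on $\mathbb Z^d$. One direction is clear. For the other, let $x$ be admissible on $\mathbb Z^d$, let $A$ be finite, and put $V=A^{+(2g+1)}$. Choose an admissible configuration $y$ with $y_{\partial V}$ feasible. The sets $A^{+g}$ and $(\partial V)^{+g}$ are at distance at least $2$. So (E$_g$) gives an admissible configuration equal to $x$ on $A$ and to $y$ on $\partial V$. The Gibbs formula then shows that $x_A$ is feasible.

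Fix $w$ as in (W), and put
$$h=3w+2g+2,\qquad L=q(h+1),\qquad\eta=2|B(0,3L)|\rho(w)/w.$$
Since $h\le7w$, we have $L\le8qw$. Therefore
$$\eta\le2(56q)^d\,w^{d-1}\rho(w)\le 2(56q)^d\varepsilon_d.\tag{3}$$
We choose $\varepsilon_d$ in §4.4. The choice will ensure $\eta<1$.

### 4.1. One switch

A *graph over $\mathbb Z^d$* is a graph $G$ with a projection to $\mathbb Z^d$ that maps edges to edges and is injective on the neighbours of each vertex. Each edge inherits the weight function of its image. For finite $G$ and a spin configuration $\sigma$ on $G$, let $\operatorname{wt}_G(\sigma)$ be the product of all edge weights.

A *chart* over $A\subset\mathbb Z^d$ is a map $s$ from $A$ to the vertices of $G$ such that $s(v)$ projects to $v$, and $s(u)\sim s(v)$ whenever $u\sim v$ in $A$. If $B(v,1)\subset A$, then the neighbours of $s(v)$ are exactly the $s(u)$ with $u\sim v$.

Let $\mathcal C$ be a non-empty finite set of edges of $\mathbb Z^d$, and let $K$ be the set of their endpoints. Assume that $K^{+h}$ lies in a ball of radius $3L$. Let $s,t$ be charts over $K^{+h}$ with disjoint images. *Switching along $\mathcal C$* means that, for each $uv\in\mathcal C$,

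> the edges $s(u)s(v)$ and $t(u)t(v)$ are replaced by $s(u)t(v)$ and $t(u)s(v)$.

The result $G'$ is again a graph over $\mathbb Z^d$, with the same vertices.

Put $H=K^{+(3w+g+1)}$ and $\widetilde H=s(H)\cup t(H)$. Fix spins $\tau$ on $s(\partial H)$ and $\tau'$ on $t(\partial H)$, regarded as patterns on $\partial H$. Let $Z(\tau,\tau')$ be the sum, over the spins on $\widetilde H$, of the product of the weights of the edges of $G$ meeting $\widetilde H$. Define $Z'(\tau,\tau')$ in the same way for $G'$. Both depend only on $\mathcal C,\tau,\tau'$.

**Lemma 6.**

1. *If $\sigma$ gives positive weight to every edge of $G$, or to every edge of $G'$, then its two boundary patterns $\tau,\tau'$ are feasible.*
2. *On feasible pairs, $\kappa=Z'/Z$ is well defined and positive, and $\min\kappa\ge(1-\eta)^2\max\kappa$.*

*Proof.* For part 1, both $\sigma\circ s$ and $\sigma\circ t$ are admissible on $K^{+h}\setminus K$. This set contains $(\partial H)^{+g}$, so (E$_g$) applies.

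For part 2, let $J=\partial(K^{+g})$. For $a\in S^J$, let $z(a)$ be the partition function of $K^{+g}$ with boundary condition $a$. Let $z'(a,a')$ be the partition function in $G'$ of $s(K^{+g})\cup t(K^{+g})$, with boundary conditions $a$ on $s(J)$ and $a'$ on $t(J)$. Let $y(\tau,a)$ be the sum, over the spins on $H\setminus K^{+(g+1)}$, of the product of the weights of the edges that meet $H$ but not $K^{+g}$. Then
$$Z(\tau,\tau')=\sum_{a,a'}y(\tau,a)y(\tau',a')z(a)z(a'),\qquad Z'(\tau,\tau')=\sum_{a,a'}y(\tau,a)y(\tau',a')z'(a,a').$$
For feasible $\tau,\tau'$ we have $Z>0$, and $P^\tau_{H,J}(a)$ is proportional to $y(\tau,a)z(a)$.

Since $w\ge g$, we have $J^{+g}\subset H\setminus K$. A positive term of either sum comes from two patterns that are admissible on $H\setminus K$. By (E$_g$), its $a,a'$ are feasible, so $z(a)z(a')>0$. Hence
$$\kappa(\tau,\tau')=\sum_{a,a'\text{ feasible}}P^\tau_{H,J}(a)\,P^{\tau'}_{H,J}(a')\,\frac{z'(a,a')}{z(a)z(a')}.$$
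The last factor is non-negative and does not depend on $\tau,\tau'$. Since $\operatorname{dist}(J,\partial H)\ge3w$, Lemma 3 applies to each of the two probabilities. This gives $\min\kappa\ge(1-\eta)^2\max\kappa$.

Finally, $z'(a,a)>0$ for feasible $a$, because we can put the same admissible extension on both copies. So $\kappa(\tau,\tau)>0$, and therefore $\min\kappa>0$. ∎

Given $\sigma$ of positive weight on $G$, we accompany the switch by *resampling*. We keep $\sigma$ outside $\widetilde H$ and sample the spins on $\widetilde H$ according to the weights of $G'$. The new configuration $\sigma'$ has positive weight on $G'$. To this step we attach the factor
$$\phi=\kappa(\tau,\tau')/\max\kappa\ \in[(1-\eta)^2,1].$$
For finite $G$ and every $\sigma'$,
$$\sum_{\sigma:\ \operatorname{wt}_G(\sigma)>0}\operatorname{wt}_G(\sigma)\,\phi\;\mathbb P(\sigma\to\sigma')=\frac{\operatorname{wt}_{G'}(\sigma')}{\max\kappa}.\tag{4}$$
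Indeed, both sides vanish if $\operatorname{wt}_{G'}(\sigma')=0$. Otherwise $\tau,\tau'$ are feasible by Lemma 6. Summing over the old spins on $\widetilde H$ contributes $Z$, and normalising the resampling contributes $1/Z'$. These cancel $\kappa$.

### 4.2. Assembling the lattice from sheets

Fix a net $N$ and a subset $I\subset N$. Let $G_0$ be the disjoint union of the *sheets* $\{i\}\times B(i,3L)$, for $i\in I$, each with its lattice edges. Write $t_i(v)=(i,v)$.

For $k=0,\dots,q$ we construct a graph $G_k$ on these vertices and a partially defined map $s_k$, with $s_k(v)$ lying over $v$. Let $A_k$ be the set of sites $v$ such that $s_k$ is defined on $B(v,1)$ and is a chart in $G_k$ over that ball. Then $s_k$ is a chart over $A_k$. The map $s_0$ is nowhere defined.

At stage $k\ge1$, do the following for every $i\in I$ of colour $k$.

* Let $\mathcal C_i$ be the set of edges $uv$ that have exactly one endpoint in $B(i,2L)$ and satisfy $\{u,v\}^{+h}\subset A_{k-1}$.
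* If $\mathcal C_i\ne\emptyset$, switch along $\mathcal C_i$, using the charts $s_{k-1}$ and $t_i$.
* Set $s_k=t_i$ on $B(i,2L)$.

Elsewhere set $s_k=s_{k-1}$.

These switches are legitimate. The earlier stages and the map $s_{k-1}$ involve only sheets of smaller colour, so sheet $i$ is still intact and the two charts have disjoint images. Since $h+2\le L$, the operation for $i$ reads and changes only data over $B(i,3L)$. These balls are disjoint within a colour, so the order within a stage is irrelevant.

**Lemma 7.** $I^{+L}\subset A_q$.

*Proof.* If $c(i)=k$, then $B(i,2L-1)\subset A_k$, because no edge inside $B(i,2L)$ is switched at stage $k$.

Next we show that $B(v,h+1)\subset A_{k-1}$ implies $v\in A_k$. Consider an edge $uv$ and the balls $B(i,2L)$ of colour $k$. There are three cases.

* If both endpoints lie in such a ball, then $s_k(u)s_k(v)$ is an unswitched edge of sheet $i$.
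* If neither does, then it is the unswitched edge $s_{k-1}(u)s_{k-1}(v)$.
* If exactly one does, then $uv\in\mathcal C_i$, and the switch creates the edge $s_k(u)s_k(v)$.

So each later stage reduces the radius by at most $h+1$. Thus $A_q$ contains the ball of radius $2L-1-(q-1)(h+1)\ge L$ around every $i\in I$. ∎

### 4.3. The field as a local image of weakly interacting seeds

We now add spins. Sample the sheets independently, each with probability proportional to the product of its edge weights. Accompany every switch by resampling. Let $\phi_i^I$ be the factor attached to the switch for $i$, with $\phi^I_i=1$ if $\mathcal C_i=\emptyset$. Let $\Phi^I_v$ be the final spin at $s_q(v)$.

Up to translation, only finitely many distributions are sampled: one for the initial sheet, and one for each possible triple $(\mathcal C_i,\tau,\tau')$. Let the *seed* $\xi_i$ consist of one independent sample for each item of this finite list. Seeds take values in a finite set $\mathcal A$ with a law $\nu$ of full support, both independent of the net. The choices at $i$ are read from $\xi_i$, so the construction is a deterministic function of the net and the seeds.

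Initially the data over $v$ depend on the net and seeds in $B(v,3L)$. Each stage increases this radius by at most $6L$. So $\phi_i^I$ is given by a rule of range $6qL$, and $\Phi^I_v$ by a rule of range $(6q+3)L$. For $I=N$ we drop the superscript. By Lemma 7, $\Phi$ is defined at every site.

For finite $I$, define a probability measure on $\mathcal A^N$ by
$$Q^I(d\xi)\ \propto\ \prod_{i\in I}\phi_i^I(\xi)\;\nu^{\otimes N}(d\xi).$$
Apply (4) to each switch in turn. It follows that under $Q^I$ the final configuration has law proportional to $\operatorname{wt}_{G_q}$.

Let $Q$ be a subsequential weak limit of $Q^I$ along $I=N\cap B(0,m)$ as $m\to\infty$.

**Lemma 8.** *Under $Q$, the field $\Phi$ has law $\mu$.*

*Proof.* Fix finite $U\subset V$. For large $m$, Lemma 7 shows that $s_q$ is a chart over $V^{+(g+1)}$. Under $Q^I$, the pattern $\tau=\Phi^I_{\partial V}$ is therefore feasible by (E$_g$). Given $\tau$, the pattern $\Phi^I_V$ has law $P^\tau_V$.

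The marginal $\mu_U$ is also a mixture of the measures $P^\tau_{V,U}$. By WSM, the law of $\Phi^I_U$ is within $|U|\rho(\operatorname{dist}(U,\partial V))$ of $\mu_U$. By locality, $\Phi^I_U=\Phi_U$ for large $m$, and this is a function of finitely many seeds. Let $m\to\infty$ along the subsequence, and then let $V\uparrow\mathbb Z^d$. ∎

### 4.4. Coding the seeds

Put
$$b=12q,\qquad D=bL,\qquad\Delta=(2b+1)^d,\qquad\varepsilon=\delta(d,b)/\Delta.$$
Using (3), choose $\varepsilon_d$ so that $2\Delta\eta\le\varepsilon$. This choice depends only on $d$.

For finite $\mathcal J\subset N$ and $\zeta\in\mathcal A^{N\setminus\mathcal J}$, let $Q_{\mathcal J}^\zeta$ be the law on $\mathcal A^{\mathcal J}$ proportional to
$$\nu^{\otimes\mathcal J}\prod_{k\in N\cap\mathcal J^{+D/2}}\phi_k,$$
with the other seeds fixed to $\zeta$. It depends only on the net and $\zeta$ within distance $D$ of $\mathcal J$. It is the conditional law of $\xi_{\mathcal J}$ given the other seeds under $Q^I$ for all large $m$. The same is therefore true under $Q$.

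By (1), at most $\Delta$ factors involve a given seed. Hence
$$Q^\zeta_{\{i\}}\ge(1-\eta)^{2\Delta}\nu\ge(1-\varepsilon)\nu.$$
So we can write
$$Q^\zeta_{\{i\}}=(1-\varepsilon)\nu+\varepsilon\,\theta_i^\zeta,\tag{5}$$
where the probability measure $\theta_i^\zeta$ depends only on the seeds at the other points of $N\cap B(i,D)$. Call these points the *neighbours* of $i$. There are at most $\Delta$ of them. The next lemma is a standard high-noise recursion; compare [HSt, AJ].

**Lemma 9.** *Let $i\in\mathcal J$. For any non-empty family of boundary conditions $\zeta$ that all agree in $B(i,\ell D)$,*
$$\sum_a\min_\zeta Q_{\mathcal J}^\zeta(\xi_i=a)\ge1-\varepsilon\delta^\ell.$$

*Proof.* We use induction on $\ell$, for all $i$ and $\mathcal J$ at once. The case $\ell=0$ follows from (5).

Let $\ell\ge1$. The neighbours of $i$ outside $\mathcal J$ have the same values for all $\zeta$. Reveal the neighbours inside $\mathcal J$ one at a time. After fixing common values for those already revealed, the induction hypothesis with $\ell-1$ applies to the next one. So, if $y$ ranges over the joint values of the neighbours in $\mathcal J$,
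$$\sum_y\min_\zeta Q^\zeta_{\mathcal J}(y)\ge(1-\varepsilon\delta^{\ell-1})^\Delta\ge1-\delta^\ell.$$
By (5), the required sum is at least $(1-\varepsilon)+\varepsilon(1-\delta^\ell)$. ∎

We apply Proposition 5 with $\xi\sim Q$. Condition 1 is Lemma 8. For condition 2, take
$$\mathcal J=\{j\in N\cap B(i,\ell D):j\succeq i\}.$$
Let $m_{i,\ell}(a)$ be the minimum of $Q^\zeta_{\mathcal J}(\xi_i=a)$ over all $\zeta$ that agree with $\xi$ on $(N\setminus\mathcal J)\cap B(i,\ell D)$. This rule reads the net in $B(i,(\ell+1)D)$ and the earlier seeds in $B(i,\ell D)$. For $\ell=0$ it reads no seeds.

All points preceding $i$ lie outside $\mathcal J$, so $m_{i,\ell}\le\pi_i$. Lemma 9 gives $\sum_am_{i,\ell}(a)\ge1-\delta^{\ell+1}$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1. The upper bound

We use coupling from the past with growing blocks, as in [S1, §3], but with a random partition of the type introduced in [CKR]. Put $\Lambda_r=[-r,r]^d\cap\mathbb Z^d$ and $L_n=2^{n^2}$. Let $\Omega$ be the support of $\mu$. We define independent random maps $f_n:\Omega\to\Omega$ for $n\ge1$.

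Give the sites i.i.d. uniform labels in $[0,1]$. Assign each $v$ to the site $z$ of least label in $v+\Lambda_{L_n}$, breaking ties lexicographically. This partitions $\mathbb Z^d$ into cells $T_z\subset z+\Lambda_{L_n}$. Put
$$V_z=\{v:B(v,1)\subset T_z\},\qquad U_z=\{v:B(v,3L_{n-1})\subset T_z\}.$$
Lemma 3, averaged over $\tau'$, gives $P^\tau_{V_z,U_z}\ge(1-\eta_n)\mu_{U_z}$ for all feasible $\tau$, where
$$\eta_n=\min\{1,\ 2|\Lambda_{L_n}|\rho(L_{n-1})/L_{n-1}\}\le CL_{n-1}/L_n.$$
The last inequality uses $a+1>d$.

The map $f_n$ resamples each $V_z$ given its boundary values $\tau$, using fresh randomness stored at $z$. With probability $1-\eta_n$ the cell *succeeds*, and the pattern on $U_z$ is drawn from $\mu_{U_z}$ without looking at $\tau$. Otherwise it is drawn from the normalised remainder of $P^\tau_{V_z,U_z}$. The rest of $V_z$ is then drawn from its conditional law.

The sets $V_z$ are finite and pairwise non-adjacent, so $f_n$ preserves both $\Omega$ and $\mu$. The value $f_n(x)_v$ depends only on $x$ and the randomness of $f_n$ in $v+\Lambda_{3L_n}$. Note that $3(L_1+\dots+L_n)\le6L_n$.

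Let $E_n$ be the event that $\Lambda_{9L_{n-1}}$ lies in a single successful cell of $f_n$. For $k\le L_n$, the box $\Lambda_k$ lies in a single cell whenever the least label in $\Lambda_{L_n+k}$ lies in $\Lambda_{L_n-k}$. This has probability at least $1-2dk/L_n$. Hence
$$\mathbb P(E_n^c)\le CL_{n-1}/L_n.$$

On $E_n$, the restriction of $f_n(x)$ to $\Lambda_{6L_{n-1}}$ does not depend on $x$. So $(f_1\circ\dots\circ f_m)(x)_0$ has the same value for all $m\ge n$ and all $x\in\Omega$. Both $E_n$ and this value are determined by the randomness in $\Lambda_{6L_n}$.

Almost surely some $E_n$ occurs, and the same holds at every site. The limiting values define an equivariant map. Its output has law $\mu$, because $(f_1\circ\dots\circ f_m)(X)\sim\mu$ when $X$ is independent of the maps. The events $E_k$ are independent, so
$$\mathbb P(R>6dL_n)\le\prod_{k=1}^n\mathbb P(E_k^c)\le C^n/L_n.$$
If $6dL_n\le r<6dL_{n+1}$, then $n\le\sqrt{\log_2r}$ and $1/L_n\le6d\,2^{2n+1}/r$. The bound follows. ∎

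### 5.2. The lower bound

It suffices to treat $d=2$. For $d>2$, take independent copies of the planar example on the planes $\mathbb Z^2\times\{z\}$. This preserves the Markov property and the finite range of dependence. A coding of that field gives a planar coding with no larger radius, by treating $(Y_{(v,z)})_{z\in\mathbb Z^{d-2}}$ as a single source symbol.

**The example.** We use the uniform odd subgraph of $\mathbb Z^2$. All sums of edge and face variables are modulo $2$. Fix a perfect matching $\omega^0$, and let $\chi$ consist of i.i.d. fair bits on the faces. For an edge $e$ with adjacent faces $f,f'$, put
$$\omega_e=\omega^0_e+\chi_f+\chi_{f'}.$$
Every vertex has odd degree in $\omega$. Let $X_v\in\{0,1\}^4$ record the four edges at $v$.

Every even subgraph of $\mathbb Z^2$ is the boundary of a set of faces. So the law of $\omega$ is invariant under adding any even subgraph. It is therefore translation-invariant, since a translate of $\omega^0$ differs from $\omega^0$ by an even subgraph.

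The same invariance shows that, given $X_{V^c}$, the edges inside a finite set $V$ are uniform among the solutions of the parity constraints at the vertices of $V$. The only other edges entering these constraints, or $X_V$, join $V$ to $\partial V$. Thus $X$ is a Markov random field.

Finally, $X_v$ depends only on the four faces at $v$. So $X_U$ and $X_{\partial V}$ are independent when $\operatorname{dist}(U,\partial V)\ge3$. This is WSM with $\rho(r)=\mathbf 1\{r\le2\}$.

**The obstruction.** Let $X=\varphi(Y)$ be any coding. Fix $r\ge1$ and put $p=\mathbb P(R>r)$. Let $\hat X_0$ be a most likely value of $X_0$ given $Y_{B(0,r)}$, so that $\mathbb P(\hat X_0\ne X_0)\le p$. Define $\hat X_v$ by translation. Read $\hat\omega_e$ from $\hat X$ at the left or lower endpoint of $e$.

Let $n=4r+1$. For an input $y$, let $F(y)$ be the sum of $\hat\omega_e(y)$ over the $4n$ edges leaving the box $[0,n-1]^2$. The box has an odd number of vertices, so the corresponding sum for $\omega$ equals $1$. Hence
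$$\mathbb P(F(Y)\ne1)\le4np.\tag{6}$$
On the other hand, $F(y)=0$ for every $n\mathbb Z^2$-periodic input $y$, because opposite sides of the box cancel.

Partition $\mathbb Z$ into the translates of $[0,2r-1]$ and $[2r,4r]$ by multiples of $n$. Call a product of two such intervals a *tile*. The function $F$ depends only on a $4\times4$ array $\mathcal T$ of tiles. Each summand of $F$ depends only on one of the nine $2\times2$ blocks of adjacent tiles in $\mathcal T$.

Let $Y^{\rm per}$ be the periodic extension of an i.i.d. sample on $[0,n-1]^2$, independent of $Y$. For $\mathcal S\subset\mathcal T$, let $Y^{\mathcal S}$ equal $Y^{\rm per}$ on the tiles of $\mathcal S$ and $Y$ elsewhere. Call $\mathcal S$ *small* if it lies in a $2\times2$ block. There are at most $144$ small sets. A block is an $n\times n$ box, so $Y^{\mathcal S}$ has the same law as $Y$ when $\mathcal S$ is small.

Fix $Y$ and $Y^{\rm per}$, and write $\mathcal S\mapsto F(Y^{\mathcal S})$ as a multilinear polynomial over $\mathbb F_2$ in the sixteen tile indicators. Only monomials indexed by small sets occur. The coefficient of the monomial indexed by $\mathcal S$ is $\sum_{\mathcal S'\subset\mathcal S}F(Y^{\mathcal S'})$.

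If $F(Y^{\mathcal S})=1$ for all small $\mathcal S$, the polynomial is therefore the constant $1$. This is impossible, since $F(Y^{\mathcal T})=F(Y^{\rm per})=0$. So there is always a small $\mathcal S$ with $F(Y^{\mathcal S})\ne1$. By (6) and a union bound,
$$1\le144\cdot4np\le2880\,r\,p.\qquad∎$$
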